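\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\st}{st}
\newcommand{\C}{\mathcal C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\restrict}{\upharpoonright}

\begin{document}

\title[Continuous extension along types]{Continuous extension along types in arbitrary o-minimal structures}
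\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramakrishnan determined, for a finite decreasing type in an o-minimal field, when every bounded definable function extends continuously to the closure of some set in the type. We remove these hypotheses: for any type in any o-minimal structure, we determine exactly which definable functions extend. Given definable Skolem functions, we characterize the types along which all functions extend, both by a condition on scale and by the uniqueness of convergent global extensions. We also show that every type then acquires this property after one triangular definable change of variables. The last result fails without Skolem functions, even for the type of a curve.
\end{abstract}

\maketitle

\section{Introduction}

A function definable in an o-minimal structure is continuous on the cells of some decomposition, but it may have no limit at a point on the frontier of a cell. One can try to repair this by shrinking the cell around a given curve, which need not be definable. Suppose that the curve is \emph{non-oscillatory}: each definable set contains or misses an initial segment of it. The sets that contain an initial segment then form a complete type, and we are led to the following question.

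\begin{question}\label{question}
Let $p$ be a type over $A$ and $F$ an $A$-definable function. Is there a set $C$ in $p$ such that $F\restrict C$ has a continuous extension to $\cl(C)$? For which $p$ does this hold for every $F$?
\end{question}

We adjoin $\pm\infty$ to the structure, both in taking closures and as possible values of the extension. We say that $F$ \emph{extends along} $p$ if such a set $C$ exists. We say that $p$, or a realization of it, has the \emph{extension property} if every $A$-definable function whose domain is in $p$ extends along $p$. The points at infinity play no role when $F$ is bounded and $p$ is \emph{finite}, meaning that it contains a bounded set.

Ramakrishnan \cite{Ram} answered the second half of Question~\ref{question} for bounded functions under three hypotheses: the structure expands a field, $p$ is finite, and the variables of $p$ are in a ``decreasing'' order. His criterion, recalled in Corollary~\ref{decreasing}, uses a notion of scale that goes back to Marker and Steinhorn \cite{MS}. Our first result needs none of these hypotheses, and it treats each function separately.

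Call $\bar a$ a \emph{limit of $\bar c$ over $B$} if its coordinates lie in $\dcl(B)\cup\{\pm\infty\}$ and it belongs to the closure of every $B$-definable set containing $\bar c$. For $I\subseteq\{1,\dots,n\}$, let $\bar c_I$ be the corresponding subtuple of $\bar c$.

\begin{theorema}\label{thmA}
Let $M$ be any o-minimal structure, $A\subseteq M$, and $\bar c\models p\in S_n(A)$. Let $F$ be an $A$-definable function defined at $\bar c$, and let $d=F(\bar c)$. The following are equivalent:
\begin{enumerate}
\item $F$ extends along $p$.
\item For every $I$ with $d\notin\dcl(A\bar c_I)$, no limit of $\bar c$ over $A\bar c_I$ is a limit of $\bar c$ over $A\bar c_Id$.
\end{enumerate}
The same holds if closures are taken in $M^n$ and only limits with finite coordinates are considered.
\end{theorema}

More is true when $M$ has \emph{Skolem functions over $A$}, that is, definable Skolem functions once $A$ is named. This includes every o-minimal expansion of an ordered group with $\dcl(A)\ne\{0\}$. For models $N\subseteq K$ and $c\notin K$, the type $\tp(c/K)$ is \emph{out of scale on $N$} if, for every unary $K$-definable function $f$, some $K$-definable interval around $c$ is disjoint from $f(N)$. For non-principal types this is the notion used in \cite{Ram}.

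\begin{theorema}\label{thmB}
Suppose that $M$ has Skolem functions over $A$, and let $\bar c\models p\in S_n(A)$. The following are equivalent:
\begin{enumerate}
\item $p$ has the extension property.
\item Whenever $\bar a$ is a limit of $\bar c$ over $A\bar c_I$, exactly one global extension of $\tp(\bar c/A\bar c_I)$ contains every definable neighborhood of $\bar a$.
\item After a permutation of the coordinates, the following holds for all $i\le n$ and $I\subseteq\{1,\dots,i-1\}$. If $\bar c_{<i}$ has a limit over $N=\dcl(A\bar c_I)$, then $\tp(c_i/A\bar c_{<i})$ is algebraic, finitely satisfiable in $N$, or out of scale on $N$.
\end{enumerate}
For finite $p$, it is enough to consider bounded functions in \textup{(1)}.
\end{theorema}

Our third result says that, in this setting, a failure of the extension property is only a defect of the coordinates. One change of variables removes it for all functions at once.

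\begin{theorema}\label{thmC}
Suppose that $M$ has Skolem functions over $A$, and let $\bar c\models p\in S_n(A)$. There is an $n$-tuple $\bar b$ such that $\dcl(A\bar b_{\le i})=\dcl(A\bar c_{\le i})$ for all $i$ and $\tp(\bar b/A)$ has the extension property. If $p$ is finite, we may take $\tp(\bar b/A)$ finite.

Moreover, if $p$ is not algebraic, there is a tuple $\bar g$ of $\dim(p)-1$ elements of $\dcl(A\bar c)$ such that $\tp(\bar c\bar g/A)$ has the extension property.
\end{theorema}

Thus, along any non-oscillatory curve in $M^n$, every definable function is a continuous function of the coordinates and of $n-1$ fixed definable functions, up to the boundary. The number $n-1$ is optimal. For finite types in ordered groups we find the exact number needed (Corollary~\ref{defect}). Without Skolem functions, both Theorem~\ref{thmC} and the implication from (1) to (2) in Theorem~\ref{thmB} are false (Examples~\ref{projective} and~\ref{affine}).

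Our proofs use specialization in the o-minimal spectrum of Pillay \cite{Pil}, which has been studied further in \cite{Tre,For,BFP}. For real closed fields, Theorem~\ref{thmA} is close to Schwartz's description of continuous semialgebraic functions as compatible sections over the real spectrum \cite{Sch}. In an o-minimal field, the places of Section~\ref{s-places} are the residue maps of $T$-convex subrings \cite{DL}, whose relevance is noted in \cite{Ram}. These subrings form a chain, which makes the field case much easier. In general there is no such chain, and our main task is to find a substitute (Proposition~\ref{common}). Other borrowed ideas are credited where they are used.

Section~\ref{s-reduce} turns Question~\ref{question} into a question about specializations and gives the examples. Section~\ref{s-convex} proves Theorem~\ref{thmA}. Section~\ref{s-tame} contains two results on tame extensions, which are applied to places in Section~\ref{s-places}. Theorems~\ref{thmB} and~\ref{thmC} are proved in Section~\ref{s-main}, where we also recover the theorem of \cite{Ram}, now for ordered groups.

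Throughout, $M$ is an o-minimal expansion of a dense linear order without endpoints, and $\C$ is a monster model. We name the elements of $A$, so that from now on $A=\emptyset$. For $S\subseteq\C\cup\{\pm\infty\}$, put
\[
S_\infty=\dcl(S\cap\C)\cup\{\pm\infty\}.
\]
Closures are taken in $\C_\infty^n$, and a \emph{box} is a product of basic open subsets of $\C_\infty$. Independence and dimension refer to $\dcl$, and $\equiv_B$ is equality of types over $B$. A \emph{$B$-interval} is a nonempty open interval with endpoints in $B_\infty$. Parameter sets are small. We use the basic theory in \cite{vdD} without comment.

\section{Reducing to specializations}\label{s-reduce}

\begin{definition}
For $\bar c,\bar a\in\C_\infty^n$, write $\bar c\to_B\bar a$ if every closed $B$-definable set containing $\bar c$ contains $\bar a$. We omit $B$ when it is empty. For infinite tuples, we require this of all finite subtuples.
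\end{definition}

This relation is transitive and depends only on $\tp(\bar c/B)$ and $\tp(\bar a/B)$. It is preserved when we shrink $B$, or delete or repeat coordinates. By saturation, it holds if and only if every box around $\bar a$ contains a realization of $\tp(\bar c/B)$. The limits of $\bar c$ over $B$ are the $\bar a\in B_\infty^n$ with $\bar c\to_B\bar a$.

The next lemma collects standard facts; part (b) is a form of the fiberwise closure theorem \cite{Spe}.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item[(a)] If $\bar c\to_B\bar a$ and $\bar a\in\C^n$ is independent over $B$, then $\bar c\equiv_B\bar a$.
\item[(b)] If $\bar b\in\C^m$ and $\bar b\bar c\to\bar b\bar a$, then $\bar c\to_{\bar b}\bar a$.
\item[(c)] Coordinate projections of closed definable sets are closed. If $\bar c\to_B\bar a$, then for every $\bar d$ there is $\bar b$ with $\bar c\bar d\to_B\bar a\bar b$. Here the tuples may be infinite.
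\end{enumerate}
\end{lemma}

\begin{proof}
(a) A $B$-definable set containing $\bar a$ has $\bar a$ in its interior, so it contains $\bar c$.

(b) Passing to a basis, we may assume that $\bar b$ is independent. Suppose that $Z$ is $\emptyset$-definable, that $\bar b\bar c\in Z$, and that a box $U$ around $\bar a$ misses the fiber $Z_{\bar b}$. Shrink $U$ so that its finite endpoints are independent over $\bar b$. Then $\bar b$ is independent over these endpoints, so it is interior to $\{\bar y:U\cap Z_{\bar y}=\emptyset\}$. Hence $\bar b\bar a\notin\cl(Z)$, a contradiction.

(c) Let $Z\subseteq\C_\infty^{n+1}$ be closed and definable, and let $\bar a$ be in the closure of its projection. Put
\[
b=\inf_U\,\sup\{y:\langle\bar x,y\rangle\in Z\text{ for some }\bar x\in U\},
\]
where $U$ ranges over the boxes around $\bar a$. Every box around $\bar ab$ meets $Z$, so $\bar ab\in Z$. This proves the first statement. Now suppose $\bar c\to_B\bar a$. Every closed $B$-definable set containing $\bar c\bar d$ then has a nonempty fiber over $\bar a$, and saturation gives $\bar b$.
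\end{proof}

Let $\bar c\models p\in S_n(\emptyset)$, and let $F$ be $\emptyset$-definable and defined at $\bar c$. The \emph{cluster set} of $F$ at $\bar a\in\C_\infty^n$ is
\[
L_F(\bar a)=\{b\in\C_\infty:\bar cF(\bar c)\to\bar ab\}.
\]
It is invariant under the automorphisms that fix $\bar a$.

\begin{lemma}\label{cluster}
Let $X$ be $\C^n$ or $\C_\infty^n$. The following are equivalent:
\begin{enumerate}
\item For some $C$ in $p$, the function $F\restrict C$ has a continuous extension $\cl(C)\cap X\to\C_\infty$.
\item $|L_F(\bar a)|\le1$ for all $\bar a\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $C$ in $p$ contained in the domain of $F$, let $\Gamma_C$ be the closure of the graph of $F\restrict C$. These sets form a directed family, and $L_F(\bar a)$ is the intersection of their fibers over $\bar a$. Under (1), the part of $\Gamma_C$ over $X$ is the graph of the extension, which gives (2).

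Under (2), saturation gives $C$ such that the fibers of $\Gamma_C$ over $X$ have at most one point. By Lemma~\ref{basic}(c), $\Gamma_C$ defines a function on all of $\cl(C)\cap X$, and preimages of closed definable sets under this function are closed in $X$. So it is continuous.
\end{proof}

The extension is definable, so it makes no difference whether Question~\ref{question} is read in $M$ or in $\C$. Our first example is, for $n=2$, the basic example of \cite{Ram}.

\begin{example}\label{logs}
Let $M$ be the real field with all elements named. Let $\bar c$ realize the type of the curve
\[
\langle t,\ t/\log_1(1/t),\ \dots,\ t/\log_{n-1}(1/t)\rangle,\qquad t\to0^+,
\]
where $\log_i$ is the $i$-th iterate of the logarithm. The elements $r_i=c_{i+1}/c_1$ are independent, and each $c_j$ is smaller than every positive element of $\dcl(\bar r)$. Hence $\bar c\bar r\to\bar0\bar r$. In particular, $x_2/x_1$ has an infinite cluster set at $\bar0$.
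\end{example}

\begin{example}\label{projective}
Theorem~\ref{thmC} can fail without Skolem functions, even over a model. Put $\xi_x(y)=-\cot\pi(y-x)$. For real $x<y<z<x+1$, let $H(x,y,z)$ be the point $w\in(z,x+1)$ with $\xi_x(w)=2\xi_x(z)-\xi_x(y)$. Let $M=(\RR,<,H)$ with all elements named. It is o-minimal, being a reduct of $\RR_{\mathrm{an}}$. On the projective line $\RR/\ZZ$, the point $w$ is the harmonic conjugate of $y$ with respect to $x$ and $z$. So $H$ is invariant under increasing lifts of projective maps.

Work in an ultrapower $\RR^*$. Let $c_1$ be a positive infinite integer, and let $\Omega$ be the set of points at finite distance from $c_1$. Each interval $(c_1+k,c_1+k+1)$, $k\in\ZZ$, carries the coordinate $\xi=\xi_{c_1}$. An increasing affine map $\lambda$ of $\RR^*$ gives an automorphism $\sigma_\lambda$ of $(\RR^*,<,H)$ over $\RR$: it acts by $\lambda$ on each of these intervals and fixes all other points. This is because $H$ never relates a point of $\Omega$ to a point outside $\Omega$.

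For $m\in\mathbb N$, let $d_m\in(c_1,c_1+1)$ have coordinate $m$. Then $\bar c=\langle c_1,d_0,d_1\rangle$ realizes the type of the curve $\langle t,t+\frac12,t+\frac34\rangle$, $t\to+\infty$. Since $d_{m+2}=H(c_1,d_m,d_{m+1})$, all $d_m$ lie in $\dcl(\bar c)$. Let $\bar b$ be any finite tuple with $\dcl(\bar b)=\dcl(\bar c)$. Choose $m$ that is not the coordinate of any $b_i$, and write $d_m=F(\bar b)$. Take $\lambda(\xi)=r+s(\xi-m)$ with $r\in\mathbb N$, and let $s\to+\infty$ in $\RR^*$. Then $\sigma_\lambda(\bar b)$ tends to a point $\bar a$ that does not depend on $r$, while $\sigma_\lambda(d_m)=d_r$. So $L_F(\bar a)$ is infinite, and $\bar b$ does not have the extension property.
\end{example}

\begin{example}\label{affine}
Identify each of $(0,1)$ and $(1,2)$ with $\RR$ by an increasing semialgebraic bijection, and call the resulting coordinates $x$ and $y$. Let $M=(\RR,<,0,1,2,R)$, where $R$ is the relation $x-x'=y-y'$. For $s>0$, the maps $x\mapsto sx+r$ and $y\mapsto sy+r'$ together give an automorphism. Hence $(0,1)\times(1,2)$ isolates a type $p$ over $\emptyset$, and $\dcl(\bar c)=\{0,1,2,c_1,c_2\}$ for $\bar c\models p$. So $p$ has the extension property. But the curves $y=x+r$ give infinitely many global extensions of $p$ that converge to $\langle1,2\rangle$, so (2) of Theorem~\ref{thmB} fails.
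\end{example}

\section{Convexity of cluster sets}\label{s-convex}

Two definable sets are \emph{separated} if each is disjoint from the closure of the other. Call an arbitrary set $Y\subseteq\C^m$ \emph{connected} if, whenever it is covered by two separated definable sets, it lies in one of them. The following induction on half-spaces is adapted from the theory of semi-monotone sets \cite{BGV}.

\begin{lemma}\label{connected}
Let $q\in S_m(B)$. The set of realizations of $q$ that satisfy finitely many given inequalities $x_j\le t$ or $x_j\ge t$ is connected.
\end{lemma}

\begin{proof}
We use induction on the number of inequalities, for all $B$ and $q$ at once. A definable set containing all realizations of $q$ contains a cell in $q$, and cells are definably connected. This settles the case of no inequalities.

Let $Y$ be a set given by $k$ inequalities, and consider $Y^-=Y\cap\{x_j\le t\}$; the opposite inequality is similar. The realizations of $q$ with $x_j=t$, if there are any, are the realizations of one type over $Bt$. So both $Y$ and $Y^0=Y\cap\{x_j=t\}$ are connected. If $Y^0$ is empty, then $Y^-$ is $Y$ or empty. Otherwise, let separated sets $D_1,D_2$ cover $Y^-$, with $Y^0\subseteq D_1$. The sets $D_1\cup\{x_j>t\}$ and $D_2\cap\{x_j<t\}$ are separated and cover $Y$. So $Y$ lies in the first of them, and $Y^-\subseteq D_1$.
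\end{proof}

\begin{corollary}\label{convex}
Every cluster set $L_F(\bar a)$ is convex. It has at most one element if and only if it is contained in $\bar a_\infty$.
\end{corollary}

\begin{proof}
Let $b<t<b'$ with $b,b'\in L_F(\bar a)$, and let $U$ be a box around $\bar a$. The type $q=\tp(\bar cF(\bar c))$ has realizations $\bar xy$ and $\bar x'y'$ with $\bar x,\bar x'\in U$ and $y<t<y'$. Consider the realizations of $q$ whose $j$-th coordinate lies in the closed interval between $x_j$ and $x_j'$ for all $j\le n$. They form a connected set, so one of them has last coordinate $t$. Since $U$ was arbitrary, $t\in L_F(\bar a)$.

A cluster set with two elements therefore contains an interval, and is not contained in the small set $\bar a_\infty$. A cluster set with one element is contained in $\bar a_\infty$ by invariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $X$ be $\C_\infty^n$ or $\C^n$, according to the version being proved. Suppose that (2) fails for $I$ and a limit $\bar a\in X$. Then $\bar cd\to\bar ad$. Since $d\notin\bar a_\infty$, Corollary~\ref{convex} and Lemma~\ref{cluster} show that (1) fails.

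Conversely, suppose that (1) fails. The same results give $\bar a\in X$ and $b\notin\bar a_\infty$ with $\bar cd\to\bar ab$. Let $\bar a_I$ be a basis of the finite coordinates of $\bar a$. Then $\bar a_Ib$ is independent, so $\bar a_Ib\equiv\bar c_Id$ by Lemma~\ref{basic}(a). After moving $\bar ab$ by an automorphism, we have $\bar a_Ib=\bar c_Id$. Now $d\notin\dcl(\bar c_I)$, the coordinates of $\bar a$ lie in $(\bar c_I)_\infty$, and $\bar c\to_{\bar c_Id}\bar a$ by Lemma~\ref{basic}(b). So (2) fails.
\end{proof}

\section{Tame extensions}\label{s-tame}

\emph{For the rest of the paper, $M$ has definable Skolem functions.} A \emph{model} is thus the same thing as a small definably closed set. We write $N\langle b\rangle$ for $\dcl(Nb)$.

The \emph{principal} types over a model $N$ are the types $e^+$ and $e^-$ immediately above and below a point $e\in N_\infty$. An element $c$ has a limit over $N$ if and only if it lies in $N$ or is principal over $N$. The limit is then unique, and we denote it by $\st_N(c)$. We put $\st_N(\pm\infty)=\pm\infty$. Limits of tuples are computed coordinatewise, since an $N$-definable neighborhood of a point of $N_\infty^n$ contains an $N$-definable box around it. A model $K\supseteq N$ is \emph{tame over $N$} if $\st_N$ is defined on all of $K$.

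\begin{theorem}[Marker--Steinhorn \cite{MS}; see also \cite{AG}]\label{ms}
If $K$ is tame over $N$ and $Z\subseteq\C^m$ is $K$-definable, then $Z\cap N^m$ is definable in $N$.
\end{theorem}

\subsection*{Heirs}
We first show that heirs of definable types can be recognized one element at a time. The induction follows the proofs of Theorem~\ref{ms} by definable preorders \cite{Wal,AG}. Cofinal curves are studied in \cite{ATW}, and are applied to definable types in \cite{AEM}.

\begin{lemma}\label{cofinal}
Let $Y\subseteq N^m$ be a nonempty set with a total preorder, both definable in $N$. There is a definable map $\gamma:N\to Y$ with cofinal image.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. If some slice $Y\cap\{y_1=t\}$ is cofinal, apply the induction hypothesis to it. Otherwise every slice has an upper bound in $Y$, and a Skolem function chooses one, $\gamma(t)$.
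\end{proof}

\begin{proposition}\label{heir}
Let $K$ and $N'$ be models containing a model $N$. Suppose that every element of $K$ has a limit over $N'$ that lies in $N_\infty$. Then every $K$-definable set with a point in $N'$ has a point in $N$. In particular, $\tp(K/N')$ is the unique heir of the definable type $\tp(K/N)$, and $\dim(\bar b/K)=\dim(\bar b/N)$ for all $\bar b$ in $N'$.
\end{proposition}

\begin{proof}
First let $Z\subseteq\C$ be $K$-definable and contain $b\in N'\setminus N$. The hypothesis gives $b\notin K$, so $Z$ contains a $K$-interval $(u,v)$ around $b$. The points $\st_{N'}(u)$ and $\st_{N'}(v)$ lie in $N_\infty$, on opposite sides of $b$. Any element of $N$ strictly between them belongs to $Z$.

Now $K$ is tame over $N$. So for each $K$-definable $Z\subseteq\C^m$ there is an $N$-definable set $Z^\circ$ with the same points in $N$. We show that $Z$ and $Z^\circ$ have the same points in $N'$, by induction on the number of parameters from $K$. This property is preserved by Boolean combinations. By cell decomposition in the last parameter $w$, it is enough to treat
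\[
Z=\{\bar y:h(\bar y)<w\},
\]
and symmetrically $h(\bar y)>w$, where $h$ is a total function definable over $N$ and the earlier parameters. By induction, the relation $h(\bar y)\le h(\bar y')$ agrees on $N'$ with an $N$-definable total preorder.

Let $\bar b$ be a point of $Z^\circ$ in $N'$. Lemma~\ref{cofinal} gives an $N$-definable map $\gamma$ into $Z^\circ$ with cofinal image. So $h(\bar b)\le h(\gamma(t))$ for some $t\in N'$. We have $h(\gamma(s))<w$ for all $s\in N$, and hence for $s=t$ by the first paragraph. Thus $\bar b\in Z$. If instead $\bar b\notin Z^\circ$, a map with coinitial image in the complement of $Z^\circ$ shows in the same way that $h(\bar b)\ge w$.

For the statement on dimension, a tuple from $K$ that is independent over $N$ remains independent over $N'$, since parameters from $N'$ witnessing a dependence could be replaced by parameters from $N$. Now use the symmetry of independence.
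\end{proof}

\subsection*{Two approximations of one cut}
Say that $e^+$ is \emph{absorbing} over $N$ if there are an $N$-interval $P$ and an $N$-definable function $G$ such that, for every $s>e$, the map $G(s,-)$ is a continuous injection of $P$ into $(e,s)$. The definition for $e^-$ is symmetric. For $1$-types $q,q'$ over $N$, write $q\sim q'$ if an $N$-definable bijection carries $q$ to $q'$.

\begin{lemma}\label{absorbing}
If $e^+$ is absorbing, there is $s_0>e$ in $N$ such that all the types $y^+$ and $y^-$, for $y\in N\cap(e,s_0)$, lie in one $\sim$-class.
\end{lemma}

\begin{proof}
We work in $N$. Reversing the order of $P$ if necessary, we may assume that $G(s,-)$ is increasing for $s$ near $e$. For each $z\in P$ we have $e<G(s,z)<s$. So $G(-,z)$ is continuous and strictly increasing near $e$, with limit $e$. Fix $z_0\in P$. Every $y$ close to $e$ equals $G(s,z_0)$ for some $s$ close to $e$. We can therefore choose $s_0$ such that, for all $y\in(e,s_0)$, the map $G(y,-)$ is increasing and
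\[
y^+\sim z_0^+,\qquad y^-\sim z_0^-.
\]

It remains to show that $z_0^-\sim z_0^+$. The set of $\langle s,z\rangle\in(e,s_0)\times P$ such that $G(-,z)$ is strictly increasing on $(e,s]$ has dimension two. So it contains a box on which $G$ is continuous and strictly increasing in both variables. Take $\langle s,z\rangle$ in this box and put $y=G(s,z)$. Near $\langle s,z\rangle$, the level set $G=y$ is the graph of a decreasing homeomorphism. Hence $z_0^-\sim s^-\sim z^+\sim y^+\sim z_0^+$.
\end{proof}

The next result is immediate in a field, where all principal types are $\sim$-equivalent.

\begin{proposition}\label{twosides}
Let $N\subseteq N_i\subseteq K'\subseteq K$ be models, for $i=1,2$, with $K$ tame over $N$ and $\dim(K/K')=1$. Let $b_i\in K\setminus K'$ be such that $\tp(b_i/K')$ is finitely satisfiable in $N_i$. Then some non-algebraic $1$-type over $N$ is realized in both $B_1=N_1\langle b_1\rangle$ and $B_2=N_2\langle b_2\rangle$.
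\end{proposition}

\begin{proof}
Suppose not. By exchange and monotonicity, any two elements of $K\setminus K'$ are related by a $K'$-definable homeomorphism between $K'$-intervals. Exchange also gives $B_i\setminus N_i\subseteq K\setminus K'$.

\subsubsection*{Step 1: an $N$-interval $U$ that meets $K\setminus K'$ meets each $B_i\setminus N_i$}
There is a $K'$-definable injection into $U$ from a $K'$-interval around $b_i$. This interval contains some $v\in N_i$; say $b_i<v$. The existence of an injection $[b_i,v]\to U$ in a given definable family is a first-order property of $b_i$ over $N_i$. So Skolem functions give an $N_i$-definable family of injections $g_t:[t,v]\to U$, for $t$ in an $N_i$-interval $(\alpha,\beta)$ around $b_i$.

If some $t\in N_i$ lies in $(\alpha,b_i)$, then $g_t(b_i)$ is the required element. Otherwise $b_i$ realizes $\alpha^+$ over $N_i$. If $g_{b_i}(x)\notin N_i$ for some $x\in N_i\cap(\alpha,v]$, we are done again. In the remaining case, for each such $x$, we have $g_t(x)=g_{b_i}(x)$ for all $t$ close to $\alpha$. Then $g(x)=\lim_{t\to\alpha^+}g_t(x)$ is an $N_i$-definable injection $(\alpha,v]\to U$, and $g(b_i)$ is as required.

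\subsubsection*{Step 2: one of the types $\tp(b_i/N)$ is absorbing}
Both types are principal. We take them to be $e_1^+$ and $e_2^+$; the other signs are handled in the same way. Let $f:J_1\to J_2$ be a $K'$-definable homeomorphism of $K'$-intervals with $f(b_1)=b_2$.

We use the following observation. Let $e\in N_\infty$, let $N^*\supseteq N$ be a model, and let $P$ be an $N^*$-interval. Suppose that a continuous injection $h$, definable with any parameters, maps $P$ into $(e,s)$ for all $s>e$ in $N^*$. Fix a $\emptyset$-definable family containing $h$. Then $N^*$ satisfies the sentence saying that some interval is mapped into each $(e,s)$ by some continuous injection in the family. So does $N$, and by Skolem functions $e^+$ is absorbing.

Suppose first that $\tp(b_1/K')$ is not finitely satisfiable in $N$. Shrink $J_1$ and $J_2$ so that $J_1\cap N=\emptyset$. Since $N_2$ omits $e_1^+$, we have $J_1\subseteq(e_1,s)$ for all $s>e_1$ in $N_2$. The interval $J_2$ has infinitely many points in $N_2$, so it contains an $N_2$-interval. The observation, applied to $f^{-1}$, shows that $e_1^+$ is absorbing.

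Suppose next that $\tp(b_1/K')$ is finitely satisfiable in $N$. Then each $K'$-interval around $b_1$ contains all $x\in N$ with $x>e_1$ that are close enough to $e_1$. So for each $s>e_2$ in $N$, we have $e_2<f(x)<s$ for all such $x$ close enough to $e_1$. By Theorem~\ref{ms}, the function $g=\st_N\circ f$ on $J_1\cap N$ is definable in $N$, and it tends to $e_2$ at $e_1^+$. If $g>e_2$ near $e_1$, then $g(b_1)\in B_1$ realizes $e_2^+$, which we have excluded. Hence there are $u<v$ in $J_1\cap N$ such that $f(u)$ and $f(v)$ both realize $e_2^+$. The observation, with $P=(u,v)$, shows that $e_2^+$ is absorbing.

\subsubsection*{Step 3: conclusion}
By symmetry, assume that $e_2^+$ is absorbing. Take $s_0$ from Lemma~\ref{absorbing}, and $s_1\in N\cap(e_2,s_0)$. By Step 1 there is $x_1\in B_1\setminus N_1$ in $(e_2,s_1)$. It does not realize $e_2^+$, so it lies in $(s_2,s_1)$ for some $s_2>e_2$ in $N$. By Step 1 again, there is $x_2\in B_2\setminus N_2$ in $(s_2,s_1)$. Both $x_1$ and $x_2$ are principal over $N$, with limits in $(e_2,s_0)$. So $\tp(x_1/N)\sim\tp(x_2/N)$, and $B_1$ realizes $\tp(x_2/N)$. This is a contradiction.
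\end{proof}

\section{Places and witnesses}\label{s-places}

We now specialize all definable functions of a tuple at the same time. In this section $K$ is a model of finite dimension.

\begin{definition}
A \emph{place} of $K$ is a map $\pi:K\to\C_\infty$ such that $\bar d\to\pi(\bar d)$ for every tuple $\bar d$ from $K$. Its \emph{dimension} is $\dim\pi=\dim(\pi(K)\cap\C)$. Its \emph{conjugates} are the places $\sigma\circ\pi$, where $\sigma$ is an automorphism of $\C$.
\end{definition}

Places preserve $\le$ and fix $\dcl(\emptyset)$. If $K$ is tame over $N$, then $\st_N$ is a place. By Lemma~\ref{basic}(c), every specialization of a tuple from $K$ is induced by a place. In particular, places of submodels extend to $K$.

\begin{lemma}\label{places}\leavevmode
\begin{enumerate}
\item[(a)] If a place $\pi$ fixes $\bar u$, then it fixes $N=\dcl(\bar u)$ pointwise, and $d\to_N\pi(d)$ for all $d\in K$. Either $\pi(d)=\st_N(d)$, or $\pi$ is elementary on $N\langle d\rangle$.
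\item[(b)] If $N\subseteq K$ is a maximal model on which $\pi$ is elementary, then $K$ is tame over $N$ and $\pi$ is conjugate to $\st_N$.
\item[(c)] If $K=\dcl(\bar c)$, then $\bar c$ has the extension property if and only if $\pi(K)\subseteq\pi(\bar c)_\infty$ for every place $\pi$ of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{basic}(b) gives $d\to_N\pi(d)$, which forces $\pi(d)=d$ when $d\in N$. If $\pi(d)\in N_\infty$, then it is the limit of $d$ over $N$. Otherwise $\pi(d)\equiv_Nd$, so a conjugate of $\pi$ fixes $\bar ud$ and hence $N\langle d\rangle$. This proves (a), and (b) follows. For (c), note that $L_F(\bar a)$ consists of the values $\pi(F(\bar c))$ for places $\pi$ with $\pi(\bar c)=\bar a$. Now apply Lemma~\ref{cluster} and Corollary~\ref{convex}.
\end{proof}

\begin{example}
Let $M=(\RR,<,+)$ with all elements named, and let $\bar c=\langle t,t+\epsilon\rangle$, where $t>0$ is infinite and $\epsilon>0$ is infinitesimal. One place of $\dcl(\bar c)$ fixes $t$ and sends $\epsilon$ to $0$. Another fixes $\epsilon$ and sends $t$ to $+\infty$. Neither specializes to the other. The second shows that $\bar c$ does not have the extension property, although each coordinate is principal over the earlier ones. This is why, in contrast with \cite{Ram}, principal coordinates are not exempt in Theorem~\ref{thmB}(3).
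\end{example}

For the rest of this section, fix a model $K'\subseteq K$ with $\dim(K/K')=1$.

\begin{definition}
An element $b\in K$ is a \emph{witness} for a place $\pi$ of $K$ if $\pi(b)\notin\pi(K')_\infty$. The place is \emph{wide} if it has a witness.
\end{definition}

The identity is wide. By Lemma~\ref{places}(b), every place of $K$ has a conjugate whose restriction to $K'$ has the form $\st_N$.

\begin{lemma}\label{witness}
Let $K'$ be tame over $N$, and regard $\st_N$ as a place of $K'$.
\begin{enumerate}
\item[(a)] If a place $\pi$ of $K$ extends $\st_N$ and has a witness $b$, then $\pi$ is conjugate over $N$ to $\st_{N\langle b\rangle}$. In particular, $\pi(K)\subseteq(\pi(K')\cup\{\pi(b)\})_\infty$.
\item[(b)] An element $b\in K\setminus K'$ is a witness for some extension of $\st_N$ if and only if $\tp(b/K')$ is finitely satisfiable in $N$.
\item[(c)] For $c\in K\setminus K'$, the type $\tp(c/K')$ is out of scale on $N$ if and only if $\st_N$ has no wide extension.
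\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ and $b$ be as in (a). By Lemma~\ref{places}, $\pi$ is elementary on $N\langle b\rangle$, and after conjugation over $N$ we have $\pi=\st_B$ for some $B\supseteq N\langle b\rangle$. The limits over $B$ of elements of $K'$ lie in $N_\infty$. So Proposition~\ref{heir} shows that $\tp(b/K')$ is finitely satisfiable in $N$, and that $\dim(B/N)=\dim(B/K')\le1$. This proves (a) and one direction of (b).

Conversely, suppose that $\tp(b/K')$ is finitely satisfiable in $N$. Let $u\in K'\setminus N$ realize, say, $e^+$ over $N$. No $N$-definable $g$ satisfies $e<g(b)\le u$, since we could then replace $b$ by an element of $N$. So $u$ has limit $e$ over $N\langle b\rangle$. It follows that $\bar ub\to\st_N(\bar u)b$ for every tuple $\bar u$ from $K'$. This specialization is induced by a place, which proves (b).

For (c), if $b$ is as in (b) and $c=f(b)$ with $f$ definable over $K'$, then every $K'$-interval around $c$ meets $f(N)$. Conversely, suppose that some $f$ has this property. The sets $N\cap f^{-1}(J)$, for $K'$-intervals $J$ around $c$, lie in an ultrafilter on $N$. It determines a type over $K'$ that is finitely satisfiable in $N$ and has a realization $b$ with $f(b)=c$. By exchange $b\in K\setminus K'$, and (b) applies.
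\end{proof}

\begin{proposition}\label{common}
Let $\rho$ be a wide place of least dimension. Then $\pi(\bar d)\to\rho(\bar d)$ for every wide place $\pi$ and every tuple $\bar d$ from $K$. Consequently, every witness for $\rho$ is a witness for all wide places.
\end{proposition}

\begin{proof}
Put $\pi_1=\rho$ and $\pi_2=\pi$. Let $N$ be maximal among the submodels of $K'$ on which both places are elementary. Let $B\supseteq N$ be maximal among such submodels of $K$. Conjugating each place, we may assume that both fix $B$. By maximality and Lemma~\ref{places}(a),
\begin{equation}\label{either}
\text{for each }d\in K,\text{ either }\pi_1(d)=\st_B(d)\text{ or }\pi_2(d)=\st_B(d).
\end{equation}
In particular, $K$ is tame over $B$. Similarly, for $d\in K'$ one of the $\pi_i(d)$ lies in $N_\infty$, and it is then the limit of $d$ over $B$. So $\st_B(K')\subseteq N_\infty$.

We claim that $B\ne N$. Suppose otherwise. Extend $N$ to a maximal submodel $N_i$ of $K'$ on which $\pi_i$ is elementary, and choose a witness $b_i$ for $\pi_i$. Conjugation over $N$ preserves \eqref{either}. So by Lemma~\ref{witness} we may assume that $\pi_i=\st_{N_i\langle b_i\rangle}$, and $\tp(b_i/K')$ is finitely satisfiable in $N_i$. Proposition~\ref{twosides} gives elements $x_i\in N_i\langle b_i\rangle$ with the same non-algebraic type over $N$. By symmetry, assume that this type is $e^+$ and that $x_1\le x_2$. Since $\pi_2(x_2)=x_2$, statement \eqref{either} gives $\pi_1(x_2)=e$. Then $x_1=\pi_1(x_1)\le\pi_1(x_2)=e$, which is absurd.

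Hence $\st_B$ is wide, and so $\dim\rho\le\dim B$. Since $\rho$ fixes $B$, we get $\rho(K)\subseteq B_\infty$ and $\rho=\st_B$. For $d\in K$, either $\pi(d)=\st_B(d)$ or $\pi(d)\equiv_Bd$. In both cases $\pi(d)$ has limit $\rho(d)$ over $B$. This proves the first statement.

If $b$ is not a witness for $\pi$, then by Lemma~\ref{places}(b) either $\pi(b)=\pm\infty$ or $\pi(b)=\pi(u)$ for some $u\in K'$. These are closed conditions, so they pass to $\rho$.
\end{proof}

\section{Main results}\label{s-main}

Fix $\bar c\models p$, and put $K_i=\dcl(\bar c_{\le i})$. An element is \emph{bounded} if it lies between two elements of $K_0=\dcl(\emptyset)$.

\begin{lemma}\label{bounded}
If $p$ is finite, then every $d\in K_n$ is interdefinable with a bounded element.
\end{lemma}

\begin{proof}
Suppose that $d>K_0$; the case $d<K_0$ is symmetric. Let $i$ be least such that $K_i$ has an element $d'>K_0$. Then $d'>K_{i-1}$, and $c_i=f(d')$ for a $K_{i-1}$-definable $f$. So $f$ maps a final segment injectively into a bounded $K_0$-interval. Since $K_0\preceq K_{i-1}$, some $\emptyset$-definable $f_0$ does the same. Take $f_0(d)$.
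\end{proof}

By Lemma~\ref{witness}(a), an element that is interdefinable with a witness for a place is also a witness for that place.

\begin{proof}[Proof of Theorem~\ref{thmC}]
If $K_i=K_{i-1}$, put $b_i=c_i$. Otherwise, use Proposition~\ref{common} to choose $b_i\in K_i\setminus K_{i-1}$ that is a witness for all wide places of $K_i$ over $K_{i-1}$. If $p$ is finite, we can take $b_i$ bounded by Lemma~\ref{bounded}. By exchange, $\dcl(\bar b_{\le i})=K_i$.

Let $\pi$ be a place of $K_n$. For each $i$ we have
\[
\pi(K_i)\subseteq(\pi(K_{i-1})\cup\{\pi(b_i)\})_\infty.
\]
This is Lemma~\ref{witness}(a) if $\pi\restrict K_i$ is wide, and is trivial otherwise. So $\pi(K_n)\subseteq\pi(\bar b)_\infty$, and $\bar b$ has the extension property by Lemma~\ref{places}(c).

For the first $i$ with $K_i\ne K_0$, every wide place is elementary, so we can take $b_i=c_i$. Let $\bar g$ list the $b_j$ with $j>i$ and $K_j\ne K_{j-1}$. There are $\dim(p)-1$ of them. The tuple $\bar c\bar g$ contains every coordinate of $\bar b$, so it has the extension property by Lemma~\ref{places}(c).
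\end{proof}

For Theorem~\ref{thmB}, we need to know when one coordinate can be added without losing the extension property.

\begin{lemma}\label{step}
Suppose that $\bar v$ has the extension property. Let $K'=\dcl(\bar v)$ and $c\notin K'$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\bar vc$ has the extension property.
\item[(ii)] $c$ is a witness for every wide place of $K'\langle c\rangle$ over $K'$.
\item[(iii)] Whenever $\bar v$ has a limit over $N=\dcl(\bar v_I)$, the type $\tp(c/K')$ is finitely satisfiable in $N$ or out of scale on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every place $\pi$ satisfies $\pi(K')_\infty=\pi(\bar v)_\infty$. So (i) and (ii) are equivalent by Lemmas~\ref{places}(c) and~\ref{witness}(a).

If $N$ is as in (iii), a place of $K'$ sending $\bar v$ to its limit over $N$ fixes $N$ and takes values in $N_\infty$. So $K'$ is tame over $N$. Conversely, every place $\pi$ of $K'$ is conjugate to $\st_N$ for such an $N$: choose $I$ so that $\pi(\bar v_I)$ is a basis of $\pi(K')\cap\C$, and use Lemma~\ref{basic}(a).

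Now (ii) implies (iii) by Lemma~\ref{witness}(b,c). Assume (iii), and let $\pi$ be wide. We may assume that $\pi$ extends $\st_N$, with $N$ as in (iii). By Lemma~\ref{witness}(b,c), the element $c$ is a witness for some extension $\pi'$ of $\st_N$. By Proposition~\ref{common}, $\pi$ and $\pi'$ have a common witness $b$, so both are conjugate to $\st_{N\langle b\rangle}$. Hence $c$ is a witness for $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We first show that (1) implies (2). Let $\bar a$ be a limit of $\bar c$ over $N=\dcl(\bar c_I)$. An extension as in (2) exists by compactness. Let $\bar c'$ realize its restriction to a model $N'\supseteq N$, so that $\bar c'\to_{N'}\bar a$ and $N\subseteq\dcl(\bar c')$. For $d=F(\bar c')$, Lemma~\ref{basic}(c) gives $b$ with $\bar c'd\to_{N'}\bar ab$. By (1), we have $b\in L_F(\bar a)\subseteq N_\infty$. So Proposition~\ref{heir} applies to $\dcl(\bar c')$, and $\tp(\bar c'/N')$ is the unique heir of $\tp(\bar c/N)$.

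Suppose that (1) fails. Theorem~\ref{thmA} gives $N=\dcl(\bar c_I)$, a limit $\bar a$ over $N$, and $d=F(\bar c)\notin N$ with $\bar c\to_{Nd}\bar a$. So some extension as in (2) contains the formula $F(\bar x)=d$. An automorphism over $N$ that moves $d$ produces a second one. Thus (2) fails.

Statement (3) implies (1) by Lemma~\ref{step} and induction on $i$. Algebraic coordinates can be added freely, by Lemma~\ref{places}(c).

Assume (1). To prove (3), it suffices by Lemma~\ref{step} to order the coordinates so that every initial segment has the extension property. Suppose that we have chosen a subtuple $\bar v$ with this property, and put $K'=\dcl(\bar v)$. If $K'=K_n$, add the remaining coordinates in any order. Otherwise, choose a place $\pi$ of $K_n$ of least dimension subject to
\begin{equation}\label{larger}
\pi(K_n)\not\subseteq\pi(K')_\infty.
\end{equation}
By (1), some coordinate $c_j$ satisfies $\pi(c_j)\notin\pi(K')_\infty$. Let $\rho$ be a wide place of $K'\langle c_j\rangle$ over $K'$ of least dimension. By Proposition~\ref{common} and Lemma~\ref{basic}(c), $\rho$ extends to a place $\tilde\rho$ of $K_n$ with $\pi(\bar d)\to\tilde\rho(\bar d)$ for all $\bar d$. This place also satisfies \eqref{larger}, so $\dim\pi\le\dim\tilde\rho$.

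Choose $\bar d$ such that $\tilde\rho(\bar d)$ is a basis of $\tilde\rho(K_n)\cap\C$. Then $\bar d\equiv\pi(\bar d)\equiv\tilde\rho(\bar d)$ by Lemma~\ref{basic}(a), and $\pi(\bar d)$ is a basis of $\pi(K_n)\cap\C$. So $\pi$ and $\tilde\rho$ are both conjugate to $\st_{\dcl(\bar d)}$. Hence $c_j$ is a witness for $\rho$, and therefore for all wide places of $K'\langle c_j\rangle$. By Lemma~\ref{step}, $\bar vc_j$ has the extension property, and we can continue.

Finally, Theorem~\ref{thmA} shows that whether $F$ extends depends only on $\dcl(F(\bar c))$. The statement about bounded functions now follows from Lemma~\ref{bounded}.
\end{proof}

\subsection*{Ordered groups}
Assume from now on that $M$ expands an ordered group, that $K_0\ne\{0\}$, and that $p$ is finite. Put
\[
\delta(\bar c)=\max\{\dim\pi-\dim(\pi(\bar c)):\pi\text{ is a place of }K_n\}.
\]

\begin{corollary}\label{defect}
The least length of a tuple $\bar g$ from $K_n$ such that $\bar c\bar g$ has the extension property is $\delta(\bar c)$. It is attained by a tuple of bounded elements.
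\end{corollary}

\begin{proof}
The lower bound and the case $\delta(\bar c)=0$ follow from Lemma~\ref{places}(c). Suppose that $\delta(\bar c)>0$, and take a bounded $\bar b$ as in Theorem~\ref{thmC}. As in the proof of Lemma~\ref{step}, every place is conjugate to one of the finitely many places $\st_N$ with $N=\dcl(\bar b_I)$. Each of these is additive on the $\QQ$-vector space $V$ of bounded elements of $K_n$. So
\[
V_N=\{g\in V:\st_N(g)\in\dcl(\st_N(\bar c))\}
\]
is a subspace. If $\dcl(\st_N(\bar c))\ne N$, then $V_N$ omits a coordinate of $\bar b_I$. Since $V$ is not a finite union of proper subspaces, some $g\in V$ lies outside all the proper $V_N$. Then $\delta(\bar cg)=\delta(\bar c)-1$, and we finish by induction.
\end{proof}

In Example~\ref{logs}, some place sends $\bar c\bar r$ to $\bar0\bar r$, so $\delta(\bar c)=n-1$. Thus the number $\dim(p)-1$ in Theorem~\ref{thmC} cannot be lowered, even for curves in the real field.

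We end with the theorem of \cite{Ram}, which was proved there for fields. The type $p$ is \emph{decreasing} if, for all $k<j$, every positive element of $K_k$ is bounded below by a positive element of $K_{k-1}\langle c_j\rangle$. Call $k$ a \emph{break} if $c_k$ is principal over $K_{k-1}$. Let $Q(i)$ be the last break $k\le i$, or $0$ if there is none.\footnote{In \cite{Ram}, the range of $i$ in Corollary~\ref{decreasing} is specified by an index $i_0$. We read $i_0$ as the first break.}

\begin{corollary}\label{decreasing}
Let $p$ be decreasing. Every bounded definable function extends along $p$ if and only if, for each $i$ with $Q(i)>0$, the type $\tp(c_i/K_{i-1})$ is algebraic, principal, or out of scale on $K_{Q(i)-1}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thmB}, the first condition is the extension property. For a break $k$, put $\epsilon_k=|c_k-\st_{K_{k-1}}(c_k)|$. Let $\pi$ be a non-elementary place of $K_i$, let $k$ be least such that $\pi$ is not elementary on $K_k$, and conjugate so that $\pi$ fixes $K_{k-1}$. Then $k$ is a break and $\pi(\epsilon_k)=0$. Every break $k\le i$ arises in this way.

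For $k\le j\le i$, the model $K_{k-1}\langle c_j\rangle$ has an element in $(0,\epsilon_k]$. So $\pi$ is not elementary on it, and $\pi(c_j)\in K_{k-1}$. By Lemma~\ref{places}(c), $\bar c_{\le i}$ therefore has the extension property if and only if every such $\pi$ equals $\st_{K_{k-1}}$. Since places extend, this condition passes from $n$ to every $i\le n$.

Now suppose that $\bar c_{<i}$ has the extension property and $c_i\notin K_{i-1}$. The condition above holds automatically when $k=i$. So $\bar c_{\le i}$ has the extension property if and only if, for every break $k<i$, the place $\st_{K_{k-1}}$ of $K_{i-1}$ has no wide extension to $K_i$.

If $i$ is not a break, this is the stated condition, by Lemma~\ref{witness}(c) and because being out of scale on a model passes to its submodels. If $i$ is a break, it always holds. Indeed, a wide extension $\pi$ would have a bounded witness $b$, which is principal over $K_{i-1}$. Its limit $u\in K_{i-1}$ satisfies $|b-u|<\epsilon_k$, so $\pi(b)=\pi(u)$, a contradiction.
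\end{proof}

\end{document}
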